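\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
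\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ul}{\underline\lambda}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Optimal detection of factors with time-varying loadings\\ under idiosyncratic noise in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional process is driven by a bounded number of factors with H\"older continuous loadings and by idiosyncratic noise. From $n$ high-frequency observations we test whether there are at most $r$ factors at every time, against alternatives in which the $(r+1)$st factor has strength at least $v$. We determine the minimax detection rate non-asymptotically, jointly in the sample size, the dimension, the noise level and the regularity of the loadings, both for known and for unknown noise covariance.

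The exponent of the rate depends on how many of the first $r$ factors may themselves be weak. For unknown noise it moves from the nonparametric testing exponent towards the estimation exponent as this number grows. The optimal test pools antisymmetrised products of local covariance matrices and detects factors polynomially below the local phase transition of principal component analysis. The lower bound hides an ever-present factor by means of Shearer's measure from the Lov\'asz local lemma.
\end{abstract}

\section{Introduction}

Let $Y$ be an $\R^d$-valued process composed of common factors and idiosyncratic noise,
\begin{equation}\label{EqY}
dY(t)=\sigma(t)\,dB(t)+\sigma_Z(t)\,dB_Z(t),\quad t\in[0,1],
\end{equation}
and suppose that $Y(i/n)$, $i=0,\ldots,n$, is observed. Put $\Sigma_X=\sigma\sigma^\top$ and $\Sigma_Z=\sigma_Z\sigma_Z^\top$. The number of factors at time $t$ is the rank of $\Sigma_X(t)$, and their strengths are its eigenvalues $\lambda_j(\Sigma_X(t))$. We ask how strong a factor must be before it can be counted. Formally, we test $\rank(\Sigma_X(t))\le r$ for all $t$ against $\lambda_{r+1}(\Sigma_X(t))\ge v$ for all $t$, and we look for the smallest $v$ that can be detected.

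Two boundary cases are understood. For constant loadings and isotropic noise of variance $\eps$, the model is a spiked covariance model and the answer has order $\eps\sqrt{d/n}$, see \citet{OMH2014} and \citet{CMW2015}. For time-varying loadings and fixed $d$, \citet{RW2023} find the optimal rate when the noise is negligible. Their critical values exceed $\eps$, so their guarantees do not cover factors below the noise level. A panel of asset prices belongs to neither case: the loadings move, the dimension is large, and the noise is substantial and of unknown covariance.

This paper gives the minimax rate for the combined problem. Let $\sigma$ be $\beta$-H\"older with constant $L$ and let $\norm{\Sigma_Z(t)}\le\eps$. Suppose that $r-s$ factors are strong, in a sense made precise below, while nothing is assumed about the strength of the other $s$. The case $s=r$ involves no spectral gap at all. Put $\nu=1$ for known and $\nu=2$ for unknown noise covariance. Theorems \ref{ThmUpper} and \ref{ThmLower} show that the detection rate is
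\begin{equation}\label{EqRate}
v_n(\kappa)=L^2n^{-2\beta}+\rho_n+L^2\Big(\frac{\rho_n}{L^2}\Big)^{\frac{4\beta}{4\beta+1-1/\kappa}},\qquad \rho_n=\eps\sqrt{\frac dn},\quad \kappa=\nu(s+1).
\end{equation}
The constants in both bounds are free of $n,d,L,\beta$ and $\eps$, and $d$ may be much larger than $n$.

The first two terms are the rates of the two boundary cases. The third describes the interaction of noise and time variation, and it is new even for fixed $d$. Its exponent depends on the number $s$ of weak factors. For $\kappa=2$ it decays like $n^{-4\beta/(8\beta+1)}$, the signal detection rate of \citet{IS2003} for regularity $2\beta$. As $\kappa\to\infty$ it approaches the estimation rate $n^{-2\beta/(4\beta+1)}$. Each weak factor under the null hypothesis therefore makes the next factor polynomially harder to find. Ignorance of the noise covariance doubles $\kappa$.

The rate has the following explanation. A factor of strength $v$ can change its direction completely within a time $h$ given by $L^2h^{2\beta}=v$. On a block of this length, a sample eigenvalue separates from the noise only above the level $\tau=\eps\sqrt{d/(nh)}$, the phase transition of \citet{BBP2005}. Far below that level, the presence of $s+1$ rather than $s$ weak factors first shows in a polynomial of degree $\kappa$ in the covariance matrix. One block then has signal-to-noise ratio $(v/\tau)^\kappa$, and pooling $h^{-1}$ blocks leads to the equation $(v/\tau)^\kappa=h^{1/2}$. Its solution is the third term of \eqref{EqRate}. It lies below $\tau$ by the factor $h^{1/(2\kappa)}$.

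Both halves of this explanation need work. For the upper bound, the bias of a block statistic must be controlled far below its standard deviation, while the factor strengths are unknown, of different orders of magnitude and varying in time. We construct a polynomial statistic whose mean is non-positive on the whole null hypothesis, and we weight it with independent data. For the lower bound, the additional factor has to be present at all times, so that a prior made of independent blocks with disjoint supports is not available. We use overlapping blocks and decide which factors are active by a dependent process. It agrees with an independent process on any $s$ coordinates, but never activates more than $s$ factors at once.

Inference on the rank of a spot covariance matrix goes back to \citet{JLT2008} and \citet{JP2013}, whose statistics are based on determinants of increments. The formulation as a signal detection problem is due to \citet{RW2023}. It has been extended to microstructure noise by \citet{RW2026} and to an adapted drift by \citet{Steck2026}. These works do not treat the detection of factors below a full-rank idiosyncratic component. For large panels, \citet{BN2002} and \citet{AX2017} estimate the number of factors under constant loadings, and \citet{SW2017} and \citet{Kong2017} use local principal components for time-varying loadings. Their consistency results concern pervasive factors. We know of no earlier matching upper and lower bounds for \eqref{EqY} with non-negligible noise and moving loadings.

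Several ingredients are borrowed. Off-diagonal minors are the classical invariants of factor analysis \citep{DSS2007}, and \citet{SDL2024} test them by U-statistics for i.i.d.\ data. Unbiased estimation of spectral polynomials in high dimensions appears in \citet{KV2017}. That a ratio of consecutive elementary symmetric polynomials measures the distance to low rank is known from volume sampling \citep{DRVW2006}. The lower bound uses moment matching as in \citet{LNS1999}, a truncated second moment as in \citet{PWBM2018}, and a hypergraph version of the measure of \citet{Shearer1985}, see also \citet{Temmel2011}.

Section \ref{SecSetting} introduces the hypotheses and the block statistics. Section \ref{SecResults} contains the results on level, power, optimality and rank estimation. The moment bounds and the lower bound are proved in the appendix.

\section{Setting, examples and first results}\label{SecSetting}

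We begin with notation. The spectral, Hilbert--Schmidt and nuclear norms are $\norm{\cdot}$, $\norm{\cdot}_{HS}$ and $\norm{\cdot}_1$, and $\scapro{\cdot}{\cdot}$ is the Hilbert--Schmidt scalar product. Symmetric matrices are compared in the Loewner order. Eigenvalues $\lambda_j$ and singular values $\varsigma_j$ are ordered decreasingly and continued by zeros, and $\lambda_0=\infty$. We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on the numbers $R$ and $\mu$ in the next assumption.

\begin{assumption}\label{Ass}
Fix $R\in\N$, $\beta\in(0,1]$, $L>0$, $\eps\ge0$ and $\mu\in(0,1/2]$. In \eqref{EqY}, $B$ and $B_Z$ are independent Brownian motions of any finite dimension, $\sigma$ and $\sigma_Z$ are deterministic and measurable, and for all $t,t'$
\[ \rank(\sigma(t))\le R,\qquad \norm{\sigma(t)-\sigma(t')}\le L\abs{t-t'}^\beta. \]
One of the following two noise models holds.
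\begin{itemize}
\item[$\nu=1$:] (known noise) $\Sigma_Z(t)=\eps I_d$. Here we put $\cA=\cB=\{1,\ldots,d\}$.
\item[$\nu=2$:] (unknown noise) A partition $\cA\cup\cB$ of the coordinates with $\abs\cA,\abs\cB\ge d/4$ is given. The $\cA\times\cB$ block of $\Sigma_Z(t)$ vanishes and $\norm{\Sigma_Z(t)}\le\eps$. Every $x$ in the range of $\sigma(t)$ satisfies
\begin{equation}\label{EqBal}
\min(\norm{x_\cA}^2,\norm{x_\cB}^2)\ge\mu\norm x^2.
\end{equation}
\end{itemize}
\end{assumption}

The model $\nu=2$ includes diagonal $\Sigma_Z$ with arbitrary unknown entries, as well as noise that is correlated within sectors. No regularity in time is required of $\Sigma_Z$. Condition \eqref{EqBal} says that the factors load on both parts of the panel. It is a quantitative form of the identification condition of \citet{AR1956}; without it, a factor could be absorbed into $\Sigma_Z$. Random coefficients that are independent of $(B,B_Z)$ are covered by conditioning.

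\begin{definition}
Let $0\le s\le r<R$ and $\ul,v\ge0$. Among the models satisfying Assumption \ref{Ass} for a given $\nu$, consider
\begin{align*}
\cH_0(r)&=\{\rank(\Sigma_X(t))\le r\text{ for all }t\},\\
\cH_0(r,s,\ul)&=\cH_0(r)\cap\{\lambda_{r-s}(\Sigma_X(t))\ge\ul\text{ for all }t\},\\
\cH_1(r,s,\ul,v)&=\{\lambda_{r-s}(\Sigma_X(t))\ge\ul,\ \lambda_{r+1}(\Sigma_X(t))\ge v\text{ for all }t\}.
\end{align*}
For $s=r$ the condition involving $\ul$ is void.
\end{definition}

\begin{example}\label{ExRW}
\citet{RW2023} impose regularity on $\Sigma_X$ itself. Suppose that $\norm{\Sigma_X(t)-\Sigma_X(t')}\le L_0\abs{t-t'}^{\beta_0}$ and take $\sigma=\Sigma_X^{1/2}$. The inequality $\norm{S^{1/2}-T^{1/2}}\le\norm{S-T}^{1/2}$ gives our condition with $L^2=L_0$ and $\beta=\beta_0/2$. If the rank is $r$ and $\lambda_r(\Sigma_X(t))\ge\ul>0$, then the square root is $\ul^{-1/2}$-Lipschitz on the spectra, hence in Hilbert--Schmidt norm. This gives $L^2=2rL_0^2/\ul$ and $\beta=\beta_0$. For $\eps=0$, formula \eqref{EqRate} thus returns their two rates $L_0n^{-\beta_0}$ and $L_0^2n^{-2\beta_0}/\ul$.

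Unlike them, we assume regularity under the alternative too. With unknown noise some such condition is needed. A factor of strength $v$ whose direction runs through an orthonormal basis in every sampling interval has the same effect as the noise covariance $(v/d)I_d$.
\end{example}

We now define the statistics. Put $q=r+1$, $N=12q$ and $M=2q(N+1)$. For an integer $1\le m\le n/M$ set
\begin{equation}\label{EqTuning}
h=\frac{Mm}n,\qquad K=\lfloor h^{-1}\rfloor,\qquad \delta=L^2h^{2\beta},\qquad \tau=\delta+\eps\sqrt{d/m}.
\end{equation}
Each block $I_k=[kh,(k+1)h]$, $0\le k<K$, is divided into $M$ \emph{cells} of $m$ consecutive sampling intervals. The cells of a block are arranged in $N+1$ \emph{batches} of $2q$ cells. The normalised increments $y_i=\sqrt n\,(Y(i/n)-Y((i-1)/n))$ are independent and centred Gaussian. For a cell $J$ let
\[ \hat C_J=\frac1m\sum_{i\in J}y_{i,\cA}\,y_{i,\cB}^\top-\eps I_d{\bf 1}(\nu=1), \]
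where the last term is omitted for $\nu=2$. Let $a(t)$ and $b(t)$ consist of the rows of $\sigma(t)$ in $\cA$ and $\cB$. In both noise models, $\E[\hat C_J]$ is the average of $a(t)b(t)^\top$ over the cell.

On a tensor power of a Euclidean space, let $P$ be the orthogonal projection onto the antisymmetric tensors. For matrices of equal format write
\[ F_1\wedge\cdots\wedge F_j=P(F_1\otimes\cdots\otimes F_j)P. \]
If all $F_l$ equal $F$, this is the $j$th exterior power of $F$. Its singular values are the products of $j$ singular values of $F$ with distinct indices. From the matrices $\hat C_1,\ldots,\hat C_{2q}$ of one batch we form $U_0=1$ and, for $1\le j\le q$,
\begin{equation}\label{EqU}
U_j=\begin{cases}\trace(\hat C_1\wedge\cdots\wedge\hat C_j),&\nu=1,\\[2pt] \scapro{\hat C_1\wedge\cdots\wedge\hat C_j}{\hat C_{q+1}\wedge\cdots\wedge\hat C_{q+j}},&\nu=2.\end{cases}
\end{equation}
Expanding $P$ over permutations expresses $U_j$ through traces of products of at most $2j$ of the $\hat C_l$ and their transposes. So $U_j$ is computable in polynomial time.

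\begin{example}
For $\nu=1$ we have $U_1=\trace(\hat C_1)$ and $U_2=\frac12(\trace(\hat C_1)\trace(\hat C_2)-\trace(\hat C_1\hat C_2))$. Under constant loadings, one factor of strength $2v$ and two factors of strength $v$ give the same mean of $U_1$. They are told apart by $U_2$, whose means are $0$ and $v^2$.
\end{example}

On the block $I_k$ we abbreviate $\lambda_i=\lambda_i(\Sigma_X(kh))$ and
\[ \pi_j=\prod_{i\le j}(\lambda_i+\delta),\qquad \Pi_j=\prod_{i\le j}(\lambda_i+\tau),\qquad \pi_0=\Pi_0=1. \]
The next result is proved in Appendix \ref{AppMoments}. Its bounds are multiplicative in the eigenvalues, so they do not deteriorate when some factors are much stronger than others.

\begin{proposition}\label{PropMoments}
There are constants $0<c_1\le1\le C_1$, depending only on $R$ and $\mu$, such that for every batch and $1\le j\le q$
\begin{enumerate}
\item[(a)] $c_1\pi_j^\nu-C_1\delta^\nu\pi_{j-1}^\nu\le\E[U_j]\le C_1\pi_j^\nu$,
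\item[(b)] $\E[U_j^2]\le C_1\Pi_j^{2\nu}$.
\end{enumerate}
\end{proposition}

Time variation can make $\E[U_q]$ positive under the null hypothesis, by an amount that depends on the unknown $\lambda_1,\ldots,\lambda_r$. The lower order statistics compensate for this. With $D=C_1/c_1$ and the first batch of $I_k$, define
\begin{equation}\label{EqS}
S_k=U_q-\sum_{j=0}^r(D\delta^\nu)^{q-j}U_j.
\end{equation}

\begin{corollary}\label{CorS}
We have $\E[S_k^2]\lesssim\Pi_q^{2\nu}$. If $\lambda_q=0$, then $\E[S_k]\le0$. Moreover, there is a constant $C_2=C_2(R,\mu)\ge1$ such that $\lambda_j\ge C_2\delta$ implies $\E[U_j]\gtrsim\pi_j^\nu$, and $\lambda_q\ge C_2\delta$ implies $\E[S_k]\gtrsim\pi_q^\nu$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{PropMoments}(b) and $\delta\le\tau$. Put $x_j=(\pi_j/\delta^j)^\nu$, which is non-decreasing in $j$. By part (a) and the choice of $D$, the following sum telescopes:
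\[ \sum_{j=0}^rD^{r-j}\delta^{-\nu j}\E[U_j]\ge c_1\sum_{j=0}^rD^{r-j}x_j-C_1\sum_{j=0}^{r-1}D^{r-j-1}x_j=c_1x_r. \]
Hence $\delta^{-\nu q}\E[S_k]\le C_1x_q-Dc_1x_r$. The right-hand side is zero if $\lambda_q=0$, because then $x_q=x_r$. Part (a) also gives $\delta^{-\nu j}\E[U_j]\ge c_1x_j-C_1x_{j-1}$ and $\delta^{-\nu q}\E[S_k]\ge c_1x_q-Cx_r$ with $C\lesssim1$. The last two claims follow from $x_j/x_{j-1}=(1+\lambda_j/\delta)^\nu$.
\end{proof}

\section{General results}\label{SecResults}

\subsection{Behaviour under the null hypothesis}

The scale $\Pi_q^\nu$ of $S_k$ may differ by powers of $n$ between blocks, and an unweighted sum could be dominated by a few of them. We estimate the scale from the other $N$ batches of the block. If $U_j^{(1)},\ldots,U_j^{(N)}$ are their statistics \eqref{EqU}, put
\[ w_k=\Big(\sum_{j=0}^q\tau^{\nu(q-j)}\max_{1\le l\le N}\abs{U_j^{(l)}}\Big)^{-1}. \]
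The test is
\begin{equation}\label{EqTest}
\varphi_\alpha={\bf 1}\bigg(\sum_{k=0}^{K-1}w_kS_k>z_\alpha\Big(\sum_{k=0}^{K-1}w_k^2S_k^2\Big)^{1/2}\bigg).
\end{equation}
We use the inequality of \citet[Theorem 8]{CW2001}. There is a universal constant $C_0$ such that every non-zero polynomial $F$ of degree at most $g$ in independent standard normal variables satisfies
\begin{equation}\label{EqCW}
\PP\big(\abs F\le x\,\E[F^2]^{1/2}\big)\le C_0\,g\,x^{1/g},\quad x>0.
\end{equation}

\begin{theorem}\label{ThmLevel}
Let $\alpha\in(0,1)$ and $z_\alpha=(2/\alpha)^{1/2}(16C_0q/\alpha)^{4q}$. For every $1\le m\le n/M$, the test $\varphi_\alpha$ has level $\alpha$ uniformly over $\cH_0(r)$.
\end{theorem}

\begin{proof}
The $S_k$ are independent of each other and of all weights. Condition on the weights and put $\Gamma^2=\sum_kw_k^2\E[S_k^2]$. If $\Gamma=0$, the test does not reject. Otherwise, $\E[S_k]\le0$ and Chebyshev's inequality show that $\sum_kw_kS_k>(2/\alpha)^{1/2}\Gamma$ has probability at most $\alpha/2$. The variable $F=\sum_kw_k^2S_k^2$ is a Gaussian polynomial of degree at most $8q$ with $\E[F^2]^{1/2}\ge\Gamma^2$. By \eqref{EqCW}, the event $F\le(\alpha/(16C_0q))^{8q}\Gamma^2$ has probability at most $\alpha/2$. Rejection implies one of these two events.
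\end{proof}

The proof uses only Proposition \ref{PropMoments}(a), which does not involve the size of $\Sigma_Z$. For $\nu=2$ the level therefore remains valid if $\eps$ is misspecified.

\subsection{Power and optimal detection rate}

We first give a sufficient condition for power that holds for every configuration of factor strengths.

\begin{theorem}\label{ThmPower}
For $\alpha\in(0,1)$ there is a constant $C_3=C_3(\alpha,R,\mu)$ with the following property. If $\lambda_q(\Sigma_X(t))\ge C_2\delta$ for all $t$ and
\[ \gamma:=\inf_{t\in[0,1]}\prod_{i=1}^{q}\Big(\frac{\lambda_i(\Sigma_X(t))}{\lambda_i(\Sigma_X(t))+\tau}\Big)^\nu\ge\frac{C_3}{\sqrt K}, \]
then $\PP(\varphi_\alpha=1)\ge1-\alpha$.
\end{theorem}

\begin{proof}
Put $\bar w_k=w_k\Pi_q^\nu$, with $\Pi_q$ taken on the block $I_k$. Proposition \ref{PropMoments}(b) gives $\E[\bar w_k^{-1}]\lesssim1$. We claim that also $\E[\bar w_k^2]\lesssim1$. Let $j$ be the number of indices $i\le q$ with $\lambda_i\ge C_2\tau$. Then $\Pi_q\lesssim\tau^{q-j}\pi_j$, so that
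\[ \bar w_k\lesssim\pi_j^\nu\big/\max_l\abs{U_j^{(l)}}. \]
For $j=0$ this is a constant. For $j\ge1$ the $U_j^{(l)}$ are independent Gaussian polynomials of degree at most $4q$. Their means, and hence their $L^2$-norms, are $\gtrsim\pi_j^\nu$ by Corollary \ref{CorS}. So \eqref{EqCW} yields $\PP(\bar w_k>x)\lesssim x^{-N/(4q)}=x^{-3}$, and the claim follows.

Apply Markov's inequality to $\sum_k\bar w_k^{-1}$ and $\sum_k\bar w_k^2$, and use $\sum_k\bar w_k\ge K^2/\sum_k\bar w_k^{-1}$. By Corollary \ref{CorS}, with probability at least $1-\alpha/2$ the weights satisfy
\[ \sum_kw_k\E[S_k]\gtrsim\gamma\sum_k\bar w_k\gtrsim\alpha\gamma K,\qquad \Gamma^2=\sum_kw_k^2\E[S_k^2]\lesssim K/\alpha. \]
Given the weights, Chebyshev's and Markov's inequalities show that with probability at least $1-\alpha/2$
\[ \sum_kw_kS_k\ge\sum_kw_k\E[S_k]-2\alpha^{-1/2}\Gamma,\qquad \sum_kw_k^2S_k^2\le4\alpha^{-1}\Gamma^2. \]
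On these events the test rejects once $\gamma\sqrt K$ is large enough.
\end{proof}

Write $v_n=v_n(\kappa)$ for the rate \eqref{EqRate} with $\kappa=\nu(s+1)$, and define
\begin{equation}\label{EqTaun}
h_n=\min\big(1,(v_n/L^2)^{1/(2\beta)}\big)\in[n^{-1},1],\qquad \tau_n=\eps\sqrt{d/(nh_n)}.
\end{equation}
A factor counts as strong if it reaches $\tau_n$, the order of the phase transition on a block of length $h_n$. If $\eps>0$, the third term in \eqref{EqRate} equals
\begin{equation}\label{EqHstar}
L^2h_*^{2\beta}=\rho_nh_*^{-(1-1/\kappa)/2}\quad\text{for}\quad h_*=(\rho_n/L^2)^{2/(4\beta+1-1/\kappa)}.
\end{equation}
Since $h_n=1$ or $h_n\ge h_*$, we always have
\begin{equation}\label{EqBalance}
\tau_nh_n^{1/(2\kappa)}=\rho_nh_n^{-(1-1/\kappa)/2}\le v_n.
\end{equation}

\begin{theorem}\label{ThmUpper}
Let $\nu\in\{1,2\}$, $0\le s\le r<R$ and $\alpha\in(0,1)$. There are constants $C$ and $K_0$, depending only on $\alpha,R,\mu$, such that for all $n\ge K_0$ and all $d,L,\beta,\eps$ the test $\varphi_\alpha$ with $m=\lceil nh_n/K_0\rceil$ satisfies
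\[ \sup_{\cH_0(r)}\PP(\varphi_\alpha=1)\le\alpha,\qquad \inf_{\cH_1(r,s,\tau_n,Cv_n)}\PP(\varphi_\alpha=1)\ge1-\alpha. \]
\end{theorem}

\begin{proof}
Take $K_0\ge2M$ so large that $4^{-q}(K_0/(4M))^{1/2}\ge C_3$. We have $m\le2nh_n$ and $m\le2n/K_0$. Hence $h\le\min(2Mh_n,2M/K_0)\le1$, and Theorem \ref{ThmLevel} gives the level. Furthermore,
\[ K\ge\frac{\max(K_0,h_n^{-1})}{4M},\qquad \delta\le4M^2v_n,\qquad \tau\le4M^2v_n+K_0^{1/2}\tau_n. \]
Let $C\ge8M^2C_2$, so that $\lambda_q(\Sigma_X(t))\ge C_2\delta$ under the alternative. It remains to check $\gamma\sqrt K\ge C_3$.

If $\tau\le Cv_n$, then $\gamma\ge4^{-q}$, and the choice of $K_0$ suffices. If $\tau>Cv_n$, then $\tau\le2K_0^{1/2}\tau_n$. The first $r-s$ eigenvalues are at least $\tau_n$ and the next $s+1$ are at least $Cv_n$, so
\[ \gamma\ge(1+2K_0^{1/2})^{-\nu(r-s)}\Big(\frac{Cv_n}{4K_0^{1/2}\tau_n}\Big)^\kappa. \]
By \eqref{EqBalance}, $\sqrt K(v_n/\tau_n)^\kappa\ge\sqrt{Kh_n}\ge(4M)^{-1/2}$. Thus $\gamma\sqrt K\ge C_3$ for large $C$.
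\end{proof}

No test can improve on this, however strong the $r-s$ leading factors are known to be. The proof is given in Appendix \ref{AppLower}.

\begin{theorem}\label{ThmLower}
Let $\nu\in\{1,2\}$, $r\ge1$, $0\le s\le r$, $R\ge2r+2$ and $\alpha\in(0,1)$. There is a constant $c=c(\alpha,R)>0$ such that for all $n\ge1$, $d\ge8(r+1)$, all $L,\beta,\eps$, every $\ul\ge0$ and every test $\varphi$
\[ \sup_{\cH_0(r,s,\ul)}\E[\varphi]+\sup_{\cH_1(r,s,\ul,cv_n)}\E[1-\varphi]\ge1-\alpha. \]
For $\nu=2$ this remains true if $\Sigma_Z(t)$ is known to be diagonal.
\end{theorem}

Together, the two theorems identify $v_n(\nu(r+1))$ as the minimax rate without any spectral gap. They identify $v_n(\nu(s+1))$ as the minimax rate whenever $r-s$ factors have strength at least $\tau_n$. Combining the $r+1$ tests for $s=0,\ldots,r$ at level $\alpha/(r+1)$ attains all these rates at once.

\begin{example}
Take $n=d$, $\eps=1$, $\beta=1/2$ and $L^2=d$. This is the scale on which every coordinate of the loadings may move by order one over $[0,1]$. Then $v_n$ has order $d^{(\kappa-1)/(3\kappa-1)}$ and $\tau_n$ has order $d^{\kappa/(3\kappa-1)}$. For unknown noise this gives
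\[
\begin{array}{c|ccccc}
s&0&1&2&3&s\to\infty\\ \hline
v_n&d^{1/5}&d^{3/11}&d^{5/17}&d^{7/23}&d^{1/3}\\
\tau_n&d^{2/5}&d^{4/11}&d^{6/17}&d^{8/23}&d^{1/3}
\end{array}
\]
With constant loadings the rate would be of order one, while a pervasive factor has strength of order $d$. If the noise is known and all $r$ factors are strong, then $\kappa=1$ and the rate is again of order one.
\end{example}

\begin{remark}
We note what is not settled here. For $s<r$ and a gap $\ul$ of smaller order than $\tau_n$, the rate lies between $v_n(\nu(s+1))$ and $v_n(\nu(r+1))$. Theorem \ref{ThmPower} gives an upper bound in this range, but we have no matching lower bound. The bound $R$ on the number of factors is fixed, and drift and leverage are excluded. The test needs $L$ and $\beta$; by the first step in Appendix \ref{AppLower}, a test of uniform level cannot have power against constant loadings without such information. Finally, the constants $D$ and $z_\alpha$ serve the proofs and are too conservative for direct use on data.
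\end{remark}

\subsection{A rank estimator}

For $0\le j<R$ let $\varphi^{(j)}$ be the test of Theorem \ref{ThmUpper} with $r=s=j$ and level $\alpha/R$. As in \citet{RW2023}, we estimate the number of factors by the first accepted hypothesis:
\[ \hat r=\min\big(\{j<R\,|\,\varphi^{(j)}=0\}\cup\{R\}\big). \]

\begin{corollary}
There are constants $C'$ and $n_0$, depending only on $\alpha,R,\mu$, such that for $n\ge n_0$ and every model satisfying Assumption \ref{Ass}
\begin{enumerate}
\item[(a)] $\PP\big(\hat r>\max_t\rank(\Sigma_X(t))\big)\le\alpha$,
\item[(b)] $\PP(\hat r\ge j)\ge1-\alpha$ whenever $1\le j\le R$ and $\inf_t\lambda_j(\Sigma_X(t))\ge C'v_n(\nu j)$.
\end{enumerate}
If $\alpha<1/3$, $2\le j\le R/2$ and $d\ge8j$, then no estimator satisfies both (a) and (b) with $C'$ replaced by a sufficiently small constant.
\end{corollary}

\begin{proof}
Part (a) follows from the level of the test for the true maximal rank. The third term in \eqref{EqRate} increases with $\kappa$ if $\rho_n\le L^2$, and it is at most $\rho_n$ otherwise. Hence $v_n(\kappa')\le2v_n(\kappa)$ for $\kappa'\le\kappa$. Under the condition in (b), each of $\varphi^{(0)},\ldots,\varphi^{(j-1)}$ therefore rejects with probability at least $1-\alpha/R$. For the last claim, apply Theorem \ref{ThmLower} with $r=s=j-1$ to the test ${\bf 1}(\hat r\ge j)$.
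\end{proof}

\appendix
\section{Further results and proofs}

\subsection{Moments of antisymmetrised products}\label{AppMoments}

\begin{lemma}\label{LemWedge}
Let $j\le R$ and let $F$ have rank at most $R$ and singular values $\varsigma_1\ge\varsigma_2\ge\cdots$. Let $E_1,\ldots,E_j$ have the same format as $F$, with $\norm{E_l}_{HS}\le\eta$. Then $\norm{PF^{\otimes j}}_{HS}\lesssim\varsigma_1\cdots\varsigma_j$ and
\[ \Big\lVert P\bigotimes_{l=1}^j(F+E_l)-PF^{\otimes j}\Big\rVert_{HS}\lesssim\eta\prod_{i<j}(\varsigma_i+\eta). \]
In particular, $\norm{P\bigotimes_l(F+E_l)}_{HS}\lesssim\prod_{i\le j}(\varsigma_i+\eta)$.
\end{lemma}

\begin{proof}
We have $PF^{\otimes j}=PF^{\otimes j}P$. Its squared norm is the $j$th elementary symmetric polynomial in the $\varsigma_i^2$, which is at most $\binom Rj(\varsigma_1\cdots\varsigma_j)^2$.

Now expand the tensor product. Consider a term that has $F$ in a set $I$ of $i<j$ positions and $E_l$ in the others. If $P_I$ antisymmetrises only the positions in $I$, then $P=PP_I$. The Hilbert--Schmidt norm is multiplicative on tensor products, so this term has norm at most $\norm{PF^{\otimes i}}_{HS}\,\eta^{j-i}\lesssim\varsigma_1\cdots\varsigma_i\,\eta^{j-i}$. Summing over $I$ gives the result.
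\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMoments}]
Fix a block and put $a=a(kh)$, $b=b(kh)$. Then $\varsigma_i(a),\varsigma_i(b)\le\lambda_i^{1/2}$. For $t\in I_k$, the matrices $a(t)-a$ and $b(t)-b$ have rank at most $2R$, and hence Hilbert--Schmidt norm at most $(2R\delta)^{1/2}$.

\emph{Part (a).} Let $\bar U_j$ be the value of \eqref{EqU} when every $\hat C_l$ is replaced by $ab^\top$. It is the $j$th elementary symmetric polynomial in the numbers $\varsigma_i(ab^\top)^\nu$. For $\nu=1$ these are the $\lambda_i$. For $\nu=2$ put $G=\sigma(kh)^\top\sigma(kh)$. By \eqref{EqBal}, both $a^\top a$ and $b^\top b$ lie between $\mu G$ and $G$, so
\[ \varsigma_i(ab^\top)^2=\lambda_i(ab^\top ba^\top)\ge\mu\lambda_i(aGa^\top)=\mu\lambda_i(G^{1/2}a^\top aG^{1/2})\ge\mu^2\lambda_i^2. \]
The same chain gives $\varsigma_i(ab^\top)\le\lambda_i$. In both models, therefore,
\begin{equation}\label{EqUbar}
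(\lambda_1\cdots\lambda_j)^\nu\lesssim\bar U_j\lesssim(\lambda_1\cdots\lambda_j)^\nu.
\end{equation}

By independence of the cells, $\E[\hat C_1\wedge\cdots\wedge\hat C_j]$ is an average over $t_1,\ldots,t_j\in I_k$ of
\[ \Big(P\bigotimes_la(t_l)\Big)\Big(P\bigotimes_lb(t_l)\Big)^\top. \]
Put $\omega=(\delta/(\lambda_j+\delta))^{1/2}\le1$. By Lemma \ref{LemWedge}, the first bracket differs from $Pa^{\otimes j}$ by $\lesssim\omega\pi_j^{1/2}$ in Hilbert--Schmidt norm, and $\norm{Pa^{\otimes j}}_{HS}\lesssim\pi_j^{1/2}$. The same holds for $b$. Using $\norm{FF'}_1\le\norm F_{HS}\norm{F'}_{HS}$, we obtain
\[ \norm{\E[\hat C_1\wedge\cdots\wedge\hat C_j]-P(ab^\top)^{\otimes j}P}_1\lesssim\omega\pi_j,\qquad \norm{P(ab^\top)^{\otimes j}P}_1\lesssim\pi_j. \]
These bounds also hold for the cells $q+1,\ldots,q+j$, which are independent of the first $j$. The nuclear norm dominates both the trace and the Hilbert--Schmidt norm. Hence $\abs{\E[U_j]-\bar U_j}\lesssim\omega\pi_j^\nu$, and $\abs{\E[U_j]}\lesssim\pi_j^\nu$.

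If $\lambda_j\ge C\delta$ for a large constant $C$, then $\omega$ is small and \eqref{EqUbar} gives $\E[U_j]\gtrsim\pi_j^\nu$. Otherwise $\pi_j\le(C+1)\delta\pi_{j-1}$, and the lower bound in (a) holds for large $C_1$.

\emph{Part (b).} For a random matrix $\hat C$ let $\cM(\hat C)$ be the positive semi-definite operator with $\scapro{\cM(\hat C)T}T=\E[\scapro{\hat C}T^2]$. We identify matrices with tensors, so that $\scapro{(F\otimes F')T}T=\trace(T^\top FTF')$ for symmetric $F,F'$. Define
\[ H_a(t)=aa^\top+(a(t)-a)(a(t)-a)^\top+\eps m^{-1/2}I, \]
and $H_b(t)$ likewise. Then $a(t)a(t)^\top\le2H_a(t)$ and $\norm{H_a(t)-aa^\top}_{HS}\lesssim\tau$.

Consider one cell. Since $a(t)^\top Tb(t)$ has rank at most $R$,
\[ \scapro{a(t)b(t)^\top}T^2=\trace(a(t)^\top Tb(t))^2\le R\norm{a(t)^\top Tb(t)}_{HS}^2\le4R\scapro{(H_a(t)\otimes H_b(t))T}T. \]
By Jensen's inequality, the average of the right-hand side over the cell bounds $\scapro{\E[\hat C_J]}T^2$.

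For the variance, let $x,x'$ be centred and jointly Gaussian with covariance matrices $F,F'$. Their cross covariance is $F_\times=F^{1/2}\Phi F'^{1/2}$ with $\norm\Phi\le1$. Isserlis' formula gives
\[ \Var(x^\top Tx')=\trace(T^\top FTF')+\trace((T^\top F_\times)^2)\le2\trace(T^\top FTF'). \]
The covariance matrix of $y_{i,\cA}$ is at most $2m^{1/2}$ times the average of $H_a$ over the $i$th sampling interval, and similarly for $y_{i,\cB}$. The two factors $m^{1/2}$ cancel the factor $m^{-1}$ from averaging over the cell. Altogether, $\cM(\hat C_J)$ is at most $4R+8$ times an average of operators $H_a(t)\otimes H_b(t')$ with $t,t'\in I_k$.

Let $W=\hat C_1\wedge\cdots\wedge\hat C_j$. By independence, $\cM(W)$ is obtained from $\bigotimes_l\cM(\hat C_l)$ by regrouping the tensor factors and compressing with $P\otimes P$. Tensor products and compressions preserve the order on positive semi-definite operators. So, up to a constant, $\cM(W)$ is bounded by an average of operators $F\otimes F'$ with
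\[ F=H_a(t_1)\wedge\cdots\wedge H_a(t_j),\qquad F'=H_b(t_1')\wedge\cdots\wedge H_b(t_j'). \]
Lemma \ref{LemWedge}, applied to $aa^\top$ and $bb^\top$, gives $\norm F_{HS},\norm{F'}_{HS}\lesssim\Pi_j$.

For $\nu=1$ we have $\E[U_j^2]=\scapro{\cM(W)I}I$. This is $\lesssim\Pi_j^2$ because $\trace(FF')\le\norm F_{HS}\norm{F'}_{HS}$. For $\nu=2$ we have $U_j=\scapro W{W'}$ with an independent $W'$ of the same form. The Hilbert--Schmidt norm is monotone on positive semi-definite operators, so
\[ \E[U_j^2]=\trace(\cM(W)\cM(W'))\le\norm{\cM(W)}_{HS}\norm{\cM(W')}_{HS}\lesssim\Pi_j^4.\qedhere \]
\end{proof}

\subsection{One weak factor with a random direction}

We write $H^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$, also for sub-probability measures. For probability measures, $H^2$ is subadditive on products, and the total variation distance is at most $H$ and at most $\sqrt{\chi^2}$.

Let $m,p\in\N$, $u>0$ and $u_1,\ldots,u_m\in[0,u]$. Put $\tilde u_i=(\nu-1)u_i$ and $\theta=mpu^2$. Let $\zeta$ be uniform on $\{-1,1\}^p$. For $x\in[0,1]$ let $Q_x$ be the joint law of $m$ vectors which, given $\zeta$, are independent with laws
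\[ N\big(0,(1-x\tilde u_i)I_p+xu_i\zeta\zeta^\top\big),\quad i=1,\ldots,m. \]
For $\nu=2$ the noise is thus lowered so that the diagonal does not depend on $x$. For a probability measure $\fm$ on $[0,1]$ put $Q_\fm=\int Q_x\,\fm(dx)$.

\begin{lemma}\label{LemOne}
There is a universal $\theta_0\in(0,1/4]$ such that the following holds for $\theta\le\theta_0$ and all integers $1\le\kappa\le2R$.
\begin{enumerate}
\item[(a)] $H^2(Q_\fm,Q_0)\lesssim\theta^\nu$ for every $\fm$.
\item[(b)] If $\fm$ and $\fm'$ have the same moments up to order $2\kappa$ and $\fm'(\{0\})\ge1/2$, then $H^2(Q_\fm,Q_{\fm'})\lesssim\theta^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $u^2\le\theta$. Represent the vectors as $(xu_i)^{1/2}g_i\zeta+(1-x\tilde u_i)^{1/2}Z_i$ with independent standard normal $g_i\in\R$ and $Z_i\in\R^p$. Let $\Omega=\{\norm g^2\le m\theta^{-1/4}\}$. By Markov's and Jensen's inequalities, $\PP(\Omega^c)\le\E[g_1^{8k}]\,\theta^k$ for every $k\in\N$. Let $f_x$ be the density, with respect to $Q_0$, of the part of $Q_x$ that comes from $\Omega$. Then $f_0=\PP(\Omega)$, which is at least $1/2$ for small $\theta_0$.

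For $t,t'\in[0,1/2]$, Gaussian integration gives
\[ \int\frac{dN(a,1-t)\,dN(a',1-t')}{dN(0,1)}=(1-tt')^{-1/2}\exp\Big(\frac{aa'-(t'a^2+ta'^2)/2}{1-tt'}\Big). \]
Apply this to each of the $mp$ coordinates, with an independent copy $(g',\zeta',\Omega')$ of $(g,\zeta,\Omega)$, and average over $\zeta,\zeta'$. The result is $\int f_xf_{x'}\,dQ_0=\Psi(xx')$, where $\Psi(z)=\E[{\bf 1}_{\Omega\cap\Omega'}\psi(z)]$ and, with $b_i=u_i/(1-z\tilde u_i^2)$,
\[ \psi(z)=\cosh\Big(\sqrt z\sum_ib_ig_ig_i'\Big)^p\exp\Big(-\frac{pz}2\sum_i\tilde u_ib_i(g_i^2+g_i'^2)\Big)\prod_i(1-z\tilde u_i^2)^{-p/2}. \]

Since $\cosh$ is even, $\psi$ is analytic on a neighbourhood of the complex disc $\abs z\le\theta^{-3/4}/16$. On this disc $\abs{b_i}\le2u$. On $\Omega\cap\Omega'$, the second and third factors are bounded by $\exp(2\abs z\theta^{3/4})$ and $\exp(\abs z\theta)$. The first is bounded by $\exp(\frac12p\abs z\,\abs{\sum_ib_ig_ig_i'}^2)$. Given $g$ in $\Omega$, the expression $p\abs z\,\abs{\sum_ib_ig_ig_i'}^2$ is a non-negative quadratic form in $g'$ with trace at most $4\abs z\theta^{3/4}\le1/4$. So the first factor has conditional mean at most $(3/4)^{-1/2}$. Cauchy's formula and Fubini's theorem now show that $\Psi(z)=\sum_k\Psi_kz^k$ with
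\begin{equation}\label{EqCauchy}
\abs{\Psi_k}\lesssim(16\,\theta^{3/4})^k,
\end{equation}
and that $\Psi_k$ is the expectation over $\Omega\cap\Omega'$ of the $k$th Taylor coefficient of $\psi$.

We need sharper bounds for $k=1,2$. Put $X_0=\sum_iu_ig_ig_i'$ and $X_1=\sum_iu_i\tilde u_i^2g_ig_i'$. Then $\log\psi(z)=\ell_1z+\ell_2z^2+\cdots$ with
\begin{align*}
\ell_1&=\frac p2\Big(X_0^2-\sum_i\tilde u_i^2(g_i^2+g_i'^2-1)\Big),\\
\ell_2&=p\Big(X_0X_1-\frac{X_0^4}{12}-\frac12\sum_i\tilde u_i^4\big(g_i^2+g_i'^2-\tfrac12\big)\Big).
\end{align*}
From $\E[X_0^4]\lesssim(mu^2)^2$ and $\E[X_1^2]\le mu^6$ we get $\E[\ell_1^2]+\E\abs{\ell_2}\lesssim\theta^2$. The second Taylor coefficient of $\psi$ is $\ell_1^2/2+\ell_2$, so $\abs{\Psi_2}\lesssim\theta^2$. Moreover, $\E[\ell_1]=\frac p2\sum_i(u_i^2-\tilde u_i^2)$ is at most $\theta/2$ for $\nu=1$ and vanishes for $\nu=2$. By the Cauchy--Schwarz inequality, $\abs{\Psi_1}\lesssim\E[\ell_1]+\theta\,\PP(\Omega^c)^{1/2}\lesssim\theta^\nu$. Together with \eqref{EqCauchy} for $k\ge3$, this gives $\sum_{k\ge1}\abs{\Psi_k}\lesssim\theta^\nu$ for small $\theta_0$.

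Finally let $\fm'(\{0\})\ge1/2$. Restricting to $\Omega$ moves each mixture by at most $\PP(\Omega^c)$ in $H^2$. The restricted version of $Q_{\fm'}$ has density at least $1/4$ with respect to $Q_0$. Hence
\begin{align*}
H^2(Q_\fm,Q_{\fm'})&\lesssim\PP(\Omega^c)+\int\Big(\int f_x\,(\fm-\fm')(dx)\Big)^2dQ_0\\
&=\PP(\Omega^c)+\sum_{k\ge1}\Psi_k\Big(\int x^k\,(\fm-\fm')(dx)\Big)^2.
\end{align*}
Taking for $\fm'$ the point mass at zero proves (a). In case (b) only $k>2\kappa$ contributes, and \eqref{EqCauchy} applies.
\end{proof}

\subsection{Random sets with few neighbouring points}

Let $K\ge1$ and $s\ge0$, and call the elements of $\{0,\ldots,K\}\times\{1,\ldots,s+1\}$ \emph{sites}. For a set $\cT$ of sites, let $\cT_k$ be its part in row $k$. We call $\cT$ \emph{admissible} if
\[ \abs{\cT_k}+\abs{\cT_{k+1}}\le s\quad\text{for all }0\le k<K. \]
Subsets of admissible sets are admissible.

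\begin{lemma}\label{LemShearer}
Let $\eta>0$ satisfy $(1+\eta)^{s+1}\le7/6$.
\begin{enumerate}
\item[(a)] There is a random admissible set $\cS$ with $\PP(\cS\supseteq\cT)=\eta^{\abs\cT}$ for every admissible $\cT$.
\item[(b)] For each site $i$ let $Q_{i,0},Q_{i,1}$ be two laws with $H^2(Q_{i,0},Q_{i,1})\le\Delta\le\eta2^{-s-3}$. Put
\[ \mathbb Q=\E\Big[\bigotimes_iQ_{i,{\bf 1}(i\in\cS)}\Big],\qquad \mathbb Q^{ind}=\bigotimes_i\big((1-\eta)Q_{i,0}+\eta Q_{i,1}\big). \]
Then $\chi^2(\mathbb Q,\mathbb Q^{ind})\le\exp\big(2(K+1)(2^{s+2}\Delta/\eta)^{s+1}\big)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give an admissible set $\cT$ the mass $\eta^{\abs\cT}\sum_\cU(-\eta)^{\abs\cU}$, where $\cU$ runs over the sets disjoint from $\cT$ for which $\cT\cup\cU$ is admissible. Give all other sets mass zero. By M\"obius inversion, the supersets of an admissible $\cT$ have total mass $\eta^{\abs\cT}$. For $\cT=\emptyset$ this says that the masses sum to one. It remains to show that they are non-negative.

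Fix an admissible $\cT$ and sum over the rows of $\cU$ from the last to the first. Put $F_K\equiv1$ and
\[ F_k(\cU_k)=\sum_{\cU_{k+1}}(-\eta)^{\abs{\cU_{k+1}}}F_{k+1}(\cU_{k+1})\,{\bf 1}\big(\abs{\cT_k\cup\cU_k}+\abs{\cT_{k+1}\cup\cU_{k+1}}\le s\big). \]
We claim that $F_k(\emptyset)>0$ and $\abs{F_k}\le2F_k(\emptyset)$. If this holds for $k+1$, then the terms with $\cU_{k+1}\ne\emptyset$ have total absolute value at most $2((1+\eta)^{s+1}-1)F_{k+1}(\emptyset)\le\frac13F_{k+1}(\emptyset)$. For $\cU_k=\cU_{k+1}=\emptyset$ the indicator equals one, because $\cT$ is admissible. Hence $F_k(\emptyset)\ge\frac23F_{k+1}(\emptyset)$ and $\abs{F_k}\le\frac43F_{k+1}(\emptyset)$, which proves the claim. The same estimate shows that the full sum $\sum_{\cU_0}(-\eta)^{\abs{\cU_0}}F_0(\cU_0)$ is positive.

(b) Let $Q_i=(1-\eta)Q_{i,0}+\eta Q_{i,1}$ and $f_i=d(Q_{i,1}-Q_{i,0})/dQ_i$. Then $\int f_i\,dQ_i=0$. Since $Q_i\ge\eta(Q_{i,0}+Q_{i,1})$, we have $\int f_i^2\,dQ_i\le\Delta':=2\Delta/\eta$. For $\omega\in\{0,1\}$, the density of $Q_{i,\omega}$ with respect to $Q_i$ is $1+(\omega-\eta)f_i$. Expanding the product gives
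\[ \frac{d\mathbb Q}{d\mathbb Q^{ind}}=\sum_\cT c(\cT)\prod_{i\in\cT}f_i,\qquad c(\cT)=\E\prod_{i\in\cT}({\bf 1}(i\in\cS)-\eta)=\eta^{\abs\cT}\sum_{\substack{\cU\subseteq\cT\\ \text{admissible}}}(-1)^{\abs{\cT\setminus\cU}}. \]
The summands are orthogonal in $L^2(\mathbb Q^{ind})$ and $\abs{c(\cT)}\le1$.

Call a non-empty set a \emph{cluster} if its occupied rows are consecutive. Every $\cT$ splits uniquely into clusters separated by empty rows. A subset of $\cT$ is admissible exactly if its part in each cluster is admissible. Hence $c(\cT)$ is the product of the values of $c$ on these clusters. All subsets of a cluster with at most $s$ sites are admissible, so $c$ vanishes on such a cluster. Consequently,
\[ 1+\chi^2(\mathbb Q,\mathbb Q^{ind})\le\sum_\cT c(\cT)^2\Delta'^{\abs\cT}\le\prod_{\text{clusters }\mathcal C,\ \abs{\mathcal C}>s}\big(1+\Delta'^{\abs{\mathcal C}}\big). \]
A cluster of size $l$ lies in $l$ consecutive rows, so there are at most $(K+1)2^{(s+1)l}$ of them. Use $1+x\le e^x$ and sum the geometric series over $l\ge s+1$, whose ratio $2^{s+1}\Delta'$ is at most $1/2$.
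\end{proof}

\subsection{Proof of Theorem \ref{ThmLower}}\label{AppLower}

The alternatives grow as $v$ decreases. It therefore suffices to prove the claim with each of the three terms of \eqref{EqRate} in place of $v_n$. In each case we construct priors on the two hypotheses under which the laws of the data are within total variation distance $\alpha$.

Choose $2r+2$ disjoint groups of $p=2\lfloor d/(8r+8)\rfloor$ coordinates, so that $d\lesssim p\le d$. For $\nu=2$ let each group have half of its coordinates in $\cA$ and half in $\cB$. Let $e_j$ be the normalised indicator vector of the $j$th group. In all models below, the columns of $\sigma(t)$ have disjoint supports and carry equal mass on $\cA$ and $\cB$. Hence \eqref{EqBal} holds, and the squared column norms are the non-zero eigenvalues of $\Sigma_X(t)$. Unless stated otherwise, $\Sigma_Z=\eps I_d$.

\emph{Step 1: the term $L^2n^{-2\beta}$.} This is the oscillation argument of \citet{RW2023}. Let $v=L^2n^{-2\beta}/(8\pi^2)$ and $\Lambda=\max(\ul,v)$. Under the alternative, $\sigma$ has the constant columns $\sqrt\Lambda e_1,\ldots,\sqrt\Lambda e_r,\sqrt v\,e_{r+1}$. Under the null hypothesis, the last two are replaced by the single column
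\[ \sqrt\Lambda\,e_r+\sqrt{2v}\,\sin(2\pi nt)\,e_{r+1}. \]
The H\"older condition follows from $\abs{\sin(2\pi nt)-\sin(2\pi nt')}\le2\pi(n\abs{t-t'})^\beta$. The two covariance functions have the same integral over every sampling interval, so the data have the same law. This step completes the proof if $\eps=0$. From now on let $\eps>0$.

\emph{Step 2: the term $\rho_n$.} Let $v=c'\rho_n$ and $\Lambda=\max(\ul,v)$. Use the constant columns $\sqrt\Lambda e_1,\ldots,\sqrt\Lambda e_r$ under both hypotheses. Under the alternative, add the constant column $\sqrt{v/p}\,\zeta$ on group $r+1$, with uniform signs $\zeta$. Also lower the noise variance on this group to $\eps-(\nu-1)v/p$. After division by $\sqrt\eps$, the normalised increments in this group have the laws $Q_0$ and $Q_1$ of Lemma \ref{LemOne}, with $m=n$ and $u_i=u=v/(\eps p)$. Here $\theta=c'^2d/p\lesssim c'^2$, and part (a) of the lemma gives the claim for small $c'$.

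\emph{Step 3: the third term.} Recall $h_*$ from \eqref{EqHstar}. If $h_*\ge1$, the third term is at most $\rho_n$. If $h_*\le1/n$, it is at most $L^2n^{-2\beta}$. So assume $1/n<h_*<1$. For this step put
\[ m=\lfloor nh_*\rfloor,\qquad h=m/n\in[h_*/2,h_*],\qquad K=\lceil h^{-1}\rceil,\qquad V=c'L^2h^{2\beta}, \]
with $c'\le1/4$ to be chosen. Let $\phi_k(t)=(1-\abs{t/h-k})_+$ for $0\le k\le K$. At any time at most two of the $\phi_k$ are non-zero, their indices are consecutive, and $\max_k\phi_k(t)\ge1/2$.

\emph{The models.} To each site $(k,j)$ attach an amplitude $x_{kj}\in[0,1]$ and an independent uniform sign vector $\zeta_{kj}\in\{-1,1\}^p$. For each $j\le s+1$ and each parity of $k$, reserve one group of coordinates. On it, place the column and the noise variance
\[ \sum_k\sqrt{x_{kj}V/p}\;\phi_k(t)\,\zeta_{kj}\qquad\text{and}\qquad \eps-(\nu-1)\frac Vp\sum_kx_{kj}\phi_k(t)^2, \]
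where $k$ runs over the indices of that parity. On $r-s$ further groups, place constant columns $\sqrt\Lambda e_i$ with $\Lambda=\max(\ul,V)$. This uses $r+s+2\le R$ columns and groups.

The supports of the $\phi_k$ of one parity do not overlap. So each varying column has norm at most $\sqrt V$ and Lipschitz constant at most $\sqrt V/h$. Hence
\[ \norm{\sigma(t)-\sigma(t')}\le2\sqrt V(\abs{t-t'}/h)^\beta\le L\abs{t-t'}^\beta. \]
If the set of sites with $x_{kj}\neq0$ is admissible, then at most $s$ varying columns are non-zero at any time, and the model lies in $\cH_0(r,s,\ul)$. If all $x_{kj}$ are at least some $x_0>0$, then at least $s+1$ varying columns have squared norm at least $x_0V/4$ at any time. The model then lies in $\cH_1(r,s,\ul,x_0V/4)$.

The data of site $(k,j)$ are the normalised increments of its group over the support of $\phi_k$, which is a union of at most $2m$ sampling intervals. Given the amplitudes, the data of different sites are independent. The remaining data are independent of them and have a fixed law. After division by $\sqrt\eps$, the data of site $(k,j)$ have the law $Q_{x_{kj}}$ of Lemma \ref{LemOne} with $u=V/(\eps p)$. The corresponding parameter is at most
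\begin{equation}\label{EqTheta}
\theta:=\frac{2mV^2}{\eps^2p}\lesssim c'^2h_*^{1/\kappa},
\end{equation}
by $m\le nh_*$ and \eqref{EqHstar}. For small $c'$ we have $\theta\le\theta_0$. Then $u\le1/2$, and the noise variances lie in $[\eps/2,\eps]$.

\emph{The amplitudes.} Let $l_0,\ldots,l_{2\kappa}$ be the Lagrange polynomials for the nodes $i/(2\kappa)$, $0\le i\le2\kappa$, and let $\delta_x$ be the point mass at $x$. For small $x_0>0$ define
\[ \fm=\frac1Z\Big(\delta_{x_0}+\sum_il_i(x_0)^-\delta_{i/(2\kappa)}\Big),\qquad \fm'=\frac1Z\sum_il_i(x_0)^+\delta_{i/(2\kappa)},\qquad Z=\sum_il_i(x_0)^+. \]
By the interpolation formula, these are probability measures with the same moments up to order $2\kappa$. As $x_0\to0$, we have $l_0(x_0)\to1$ and $l_i(x_0)\to0$ for $i\ge1$. We can therefore fix $x_0$, depending only on $\kappa$ and $s$, such that $\fm$ is supported in $[x_0,1]$ and
\[ \fm'=(1-\eta)\delta_0+\eta\fm'',\qquad (1+\eta)^{s+1}\le7/6, \]
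for a probability measure $\fm''$ on $(0,1]$. Here $\eta>0$ because the first moments agree.

\emph{The priors.} Let $\mathbb Q_1$ be the law of the data when the $x_{kj}$ are i.i.d.\ with law $\fm$. This prior is supported in $\cH_1(r,s,\ul,x_0V/4)$. Let $\mathbb Q_0$ be the law when the amplitudes are i.i.d.\ with law $\fm''$ on the random set $\cS$ of Lemma \ref{LemShearer} and zero elsewhere. This prior is supported in $\cH_0(r,s,\ul)$. As an intermediate law, let $\mathbb Q^{ind}$ correspond to i.i.d.\ amplitudes with law $\fm'$.

Lemma \ref{LemOne}(b) and subadditivity give $H^2(\mathbb Q_1,\mathbb Q^{ind})\lesssim K\theta^\kappa$. By Lemma \ref{LemOne}(a), for small $c'$ Lemma \ref{LemShearer}(b) applies to the laws $Q_0$ and $Q_{\fm''}$ at each site, with $\Delta\lesssim\theta^\nu$. Since $\nu(s+1)=\kappa$, it gives
\[ \log\big(1+\chi^2(\mathbb Q_0,\mathbb Q^{ind})\big)\lesssim K\theta^\kappa. \]
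By \eqref{EqTheta} and $K\lesssim h_*^{-1}$, we have $K\theta^\kappa\lesssim c'^{2\kappa}$. For small $c'=c'(\alpha,R)$, the total variation distance between $\mathbb Q_0$ and $\mathbb Q_1$ is therefore at most $\alpha$. Finally, $x_0V/4\ge x_0c'L^2h_*^{2\beta}/16$, which is a constant multiple of the third term in \eqref{EqRate}. All noise covariances used are diagonal. This completes the proof. \qed

\end{document}
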